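\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wo}{W_0^{1,p}(\Omega)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the Payne property for quasilinear elliptic equations in Steiner symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a least energy sign-changing solution of the Dirichlet problem for $-\Delta_p u=f(u)$ in a bounded Steiner symmetric domain $\Omega$, where $f$ is superlinear or resonant. Bobkov and Kolonitskii proved, under two regularity assumptions on $\partial\Omega$, that the nodal set of $u$ reaches $\partial\Omega$. We give a short proof which needs neither assumption. If the assertion failed, a suitable polarization of $u$ would produce a solution with a corner inside $\Omega$. The corner is found by one-variable calculus, without the Hopf lemma or boundary regularity theory.
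\end{abstract}

\section{Introduction}

Let $p>1$ and $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. This note concerns the Dirichlet problem
\begin{equation}\label{D}
\tag{$\mathcal{D}$}
\left\{
\begin{aligned}
-\Delta_p u &= f(u) &&\text{in } \Omega,\\
u &= 0 &&\text{on } \partial\Omega.
\end{aligned}
\right.
\end{equation}
We write points of $\R^N$ as $x=(x_1,y)$ with $y\in\R^{N-1}$, and ask two things of the domain:
\begin{itemize}\addtolength{\itemindent}{1em}
\item[$(O_1)$] $\Omega\subset\R^N$ is open, bounded and connected, and $N\geqslant2$.
\item[$(O_2)$] $\Omega$ is Steiner symmetric about $\{x_1=0\}$: if $(x_1,y)\in\Omega$ and $|r|\leqslant|x_1|$, then $(r,y)\in\Omega$.
\end{itemize}

Let $\lambda_1(\Omega)<\lambda_2(\Omega)$ be the first two Dirichlet eigenvalues of $-\Delta_p$, and put $F(s):=\int_0^s f(t)\,dt$. The nonlinearity belongs to one of two classes.
\begin{enumerate}
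\item[I.] In the \textit{superlinear} case, $f$ has the following properties:
\begin{itemize}\addtolength{\itemindent}{1em}
\item[$(A_1)$] $f\in C^1(\R\setminus\{0\})$, and $f$ is locally H\"older continuous on $\R$.
\item[$(A_2)$] $|f(s)|+|sf'(s)|\leqslant C(|s|^{q-1}+1)$ for $s\neq0$, where $q>p$, and $q<\frac{Np}{N-p}$ if $p<N$.
\item[$(A_3)$] $f'(s)>(p-1)f(s)/s>0$ for $s\neq0$, and $\limsup_{s\to0}f(s)/(|s|^{p-2}s)<\lambda_1(\Omega)$.
\item[$(A_4)$] $0<\theta F(s)\leqslant sf(s)$ for some $\theta>p$ and all large $|s|$.
\end{itemize}
\item[II.] In the \textit{resonant} case, $f(s)=\lambda_2(\Omega)|s|^{p-2}s$. By \cite{DR},
\begin{equation}\label{eq:lambda2}
\lambda_2(\Omega)=\inf_{\mathcal A\in\mathcal F_2}\ \max_{w\in\mathcal A}\int_\Omega|\nabla w|^p\,dx,
\end{equation}
where $\mathcal F_2$ consists of the images of odd continuous maps from the circle $S^1$ into the set $\mathcal S:=\{w\in\Wo:\|w\|_{L^p(\Omega)}=1\}$.
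\end{enumerate}

By a solution of \eqref{D} we mean a critical point of the $C^1$ functional
$$
E[w]:=\frac1p\int_\Omega|\nabla w|^p\,dx-\int_\Omega F(w)\,dx,\qquad w\in\Wo.
$$

\begin{remark}\label{rem:reg}
Solutions of \eqref{D} are bounded (see, e.g., \cite{DKN}) and belong to $C^1(\Omega)$ by \cite{Tolksdorf}. We always work with this representative. All functions in $\Wo$ are set equal to zero on $\R^N\setminus\Omega$.
\end{remark}

Put $w^+:=\max\{w,0\}$ and $w^-:=\min\{w,0\}$. A solution $u$ is \textit{nodal} if $u^\pm\not\equiv0$, and it is a \textit{least energy nodal solution} if, in addition, it minimizes $E$ among nodal solutions. Every nodal solution lies in the nodal Nehari set
$$
\mathcal M(\Omega):=\Bigl\{w\in\Wo:\ w^\pm\not\equiv0,\ \int_\Omega|\nabla w^\pm|^p\,dx=\int_\Omega w^\pm f(w^\pm)\,dx\Bigr\}.
$$
In the superlinear case, the least energy nodal solutions are exactly the minimizers of $E$ on $\mathcal M(\Omega)$; for this standard fact see \cite{CCN,BWW,BK20} and Remark~\ref{rem:nehari}. In the resonant case, all nontrivial solutions have zero energy and change sign (see, e.g., \cite{Lindqvist}), so the least energy nodal solutions are the second eigenfunctions.

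\medskip
The \textit{nodal set} of a solution $u$ is $\mathcal Z(u):=\overline{\{x\in\Omega: u(x)=0\}}$. Our purpose is to give a short proof of the following statement.

\begin{thm}\label{thm:1}
Let $(O_1)$ and $(O_2)$ hold, and let $f$ be superlinear or resonant. Then every least energy nodal solution $u$ of \eqref{D} satisfies
\begin{equation}\label{eq:payne}
\mathrm{dist}(\mathcal Z(u),\partial\Omega)=0.
\end{equation}
\end{thm}

For second eigenfunctions of the Laplacian, property \eqref{eq:payne} was conjectured by Payne \cite{Payne67}. It fails in some domains \cite{HHN,Fournais}. Under $(O_1)$ and $(O_2)$ it is due to Payne \cite{Payne73} in the plane and to Damascelli \cite{Damascelli} in all dimensions. For convex domains, see \cite{Alessandrini} and the recent preprint \cite{Sun}. The superlinear problem with $p=2$ in a ball was treated in \cite{AP}.

For general $p$, Theorem~\ref{thm:1} was proved by Bobkov and Kolonitskii \cite[Theorem~1.1]{BK19} under two further hypotheses: $(O_3)$, that $\partial\Omega$ is of class $C^{1,\varsigma}$ near each point admitting an interior ball, and $(O_4)$, that each point of $\partial\Omega$ admits an exterior ball. They polarize $u$ with respect to a moving hyperplane until the nodal set touches $\partial\Omega$, and then study the contact set. The Hopf lemma, $C^2$ regularity and the implicit function theorem show that the nodal set is smooth there. Regularity up to the boundary and a second use of the Hopf lemma then give a contradiction at the edge of the contact set. The same scheme, with the same two hypotheses, is applied to circularly symmetric domains in \cite{Bobkov26}. The fractional analogue \cite{BK24} needs no regularity of $\partial\Omega$, but it rests on strict polarization inequalities, which become identities in the local case.

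We keep the moving polarization of \cite{BK19}, but stop \textit{before} the contact. Along the line on which the contact would occur, $u$ descends to zero twice: at the nodal set and at the boundary. Take a point on each descent, at the same small height. The reflection exchanging these points turns a descent into an ascent, so the polarized function has a corner, which Remark~\ref{rem:reg} forbids. This observation replaces the whole study of the contact set.

Two other ingredients have earlier sources. Polarization was applied to least energy nodal solutions by Bartsch, Weth and Willem \cite{BWW}. The principle that a reflected minimizer is $C^1$, and so has no corners, underlies the symmetry results of Mari\c{s} \cite{Maris}; compare also Brock's use of polarized minimizers in \cite{Brock}.

\medskip
Section~\ref{section:aux} collects the tools, Section~\ref{section:proof} contains the proof of Theorem~\ref{thm:1}, and Section~\ref{section:discussion} comments on the hypotheses.

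\section{Auxiliary facts}\label{section:aux}

From now on, the assumptions of Theorem~\ref{thm:1} are in force and $u$ is a least energy nodal solution. The first lemma is known (cf.\ \cite[Section~1]{BK19}). It lets us treat both classes of $f$ together.

\begin{lemma}\label{lem:var}
If $v\in\mathcal M(\Omega)$ and $E[v]=E[u]$, then $\alpha v^++\beta v^-$ solves \eqref{D} for some $\alpha,\beta\neq0$.
\end{lemma}
\begin{proof}
In the superlinear case $v$ minimizes $E$ on $\mathcal M(\Omega)$, and we take $\alpha=\beta=1$.

In the resonant case $E$ vanishes on $\mathcal A:=\mathcal S\cap\mathrm{span}\{v^+,v^-\}\in\mathcal F_2$. Suppose that $E'$ has no zero on $\mathcal A$. A partition of unity gives a continuous map $\xi:\mathcal A\to\Wo$ with $E'[w]\xi(w)<0$. Since $E'$ is odd, we may replace $\xi(w)$ by $\xi(w)-\xi(-w)$, so that $\xi$ is odd too. By compactness, there is $\varepsilon>0$ with $E[w+\varepsilon\xi(w)]<0$ for all $w\in\mathcal A$. After normalization in $L^p(\Omega)$, these functions form an element of $\mathcal F_2$ which violates \eqref{eq:lambda2}. Hence some $\alpha v^++\beta v^-\in\mathcal A$ is a solution. It changes sign, so $\alpha,\beta\neq0$.
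\end{proof}

For $a\in\R$, let $\sigma_a(x_1,y):=(2a-x_1,y)$. The \textit{polarization} of $w:\R^N\to\R$ is
$$
P_aw:=
\begin{cases}
\max\{w,\,w\circ\sigma_a\} &\text{in }\{x_1\leqslant a\},\\
\min\{w,\,w\circ\sigma_a\} &\text{in }\{x_1\geqslant a\},
\end{cases}
$$
and $P_a\Omega$ is the set with characteristic function $P_a\chi_\Omega$. We use three standard facts about Sobolev functions.
\begin{itemize}\addtolength{\itemindent}{1em}
\item[$(S_1)$] If $w\in\Wo$, then $P_aw\in W^{1,p}(\R^N)$ and $(P_aw)^\pm=P_a(w^\pm)$. The integrals over $\R^N$ of $|\nabla w^\pm|^p$, $w^\pm f(w^\pm)$ and $F(w^\pm)$ are unchanged when $w$ is replaced by $P_aw$. See \cite[Lemma~5.3]{BS} and \cite[Lemmas~2.1--2.3]{BWW}.
\item[$(S_2)$] If $0\leqslant w\in\Wo$, then $P_aw\in W_0^{1,p}(P_a\Omega)$. See \cite[Corollary~5.1]{BS}.
\item[$(S_3)$] If $w\in W^{1,p}(\R^N)$ and $|w|\leqslant\phi$ a.e.\ for some $\phi\in\Wo$, then $w\in\Wo$. See \cite[Lemma~1.25]{HKM}.
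\end{itemize}

The next lemma expresses the absence of corners.

\begin{lemma}\label{lem:slopes}
Let $s<t$ and $u(s,y)=u(t,y)>0$. Suppose that $a:=(s+t)/2\geqslant0$ and $u^-\circ\sigma_a\in\Wo$. Then
$$
\partial_1u(s,y)+\partial_1u(t,y)=0.
$$
\end{lemma}
\begin{proof}
Put $v:=P_au$. Since $|2a-x_1|\leqslant x_1$ for $x_1\geqslant a$, assumption $(O_2)$ gives $P_a\Omega=\Omega$, and so $v^+\in\Wo$ by $(S_2)$. Also $|v^-|\leqslant|u^-|+|u^-\circ\sigma_a|$, so $v^-\in\Wo$ by $(S_3)$. Now $(S_1)$ shows that $v\in\mathcal M(\Omega)$ and $E[v]=E[u]$.

The points $x:=(s,y)$ and $\sigma_a(x)=(t,y)$ lie in $\Omega$, because $u$ is positive at both. Thus, near $x$, the function $v=\max\{u,u\circ\sigma_a\}$ is continuous and positive. By Lemma~\ref{lem:var} it coincides there with a multiple of a solution, so it is $C^1$ near $x$. Both $v-u$ and $v-u\circ\sigma_a$ have a local minimum, equal to zero, at $x$. Therefore $\partial_1u(s,y)=\partial_1v(x)=-\partial_1u(t,y)$.
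\end{proof}

Since $\partial\Omega$ is arbitrary, we do not know that $u$ tends to zero at every boundary point. The following substitute suffices. Let $U$ be the union of all open balls $B$ for which some $\phi\in\Wo$ satisfies $\phi\geqslant1$ a.e.\ in $B$. Then $U$ is open and $\Omega\subset U\subset\overline\Omega$. (Under $(O_4)$, simply $U=\Omega$.)

\begin{lemma}\label{lem:U}
{\rm(i)} A bounded $w\in W^{1,p}(\R^N)$ with compact support in $U$ belongs to $\Wo$.

{\rm(ii)} If $z\notin U$ and $c>0$, then every ball $B$ centred at $z$ contains a point $(\tau,y)$ such that $u(\tau,y)<c$ and $u(\cdot,y)$ is continuous on $\R$.
\end{lemma}
\begin{proof}
(i) Cover the support by finitely many of the balls forming $U$. The corresponding functions $\phi_i$ satisfy $|w|\leqslant\|w\|_\infty\sum_i|\phi_i|$ a.e., and $(S_3)$ applies.

(ii) The set $B\cap\{u<c\}$ has positive measure, since otherwise $\phi=u/c$ would give $B\subset U$. As $u\in W^{1,p}(\R^N)$, for almost every $y$ the function $u(\cdot,y)$ agrees a.e.\ with a continuous function on $\R$. The two then agree everywhere, because $u(\cdot,y)$ is continuous on an open interval and zero outside it. Fubini's theorem gives the required point.
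\end{proof}

\section{Proof of the main result}\label{section:proof}

Suppose that \eqref{eq:payne} fails, so that $\mathcal Z(u)$ is a compact subset of $\Omega$. We shall find two points which violate Lemma~\ref{lem:slopes}.

\medskip
\noindent\textbf{Step 1: the sign near the boundary.}
By $(O_2)$, each point of $\R^N\setminus\Omega$ is the origin of a ray which misses $\Omega$. Since $\Omega$ is bounded and $N\geqslant2$, the set $\R^N\setminus\Omega$ is therefore connected. Let $V$ be the component of $\R^N\setminus\mathcal Z(u)$ containing it. The connected open sets $V$ and $\Omega$ cover $\R^N$, so $V\cap\Omega$ is connected (by the Mayer--Vietoris sequence, as $H_1(\R^N)=0$). Hence $u$ has a fixed sign in $V\cap\Omega$. We may assume that it is positive there, because the hypotheses are preserved when $u$ and $f(s)$ are replaced by $-u$ and $-f(-s)$. Then
$$
K:=\{x\in\Omega:\ u(x)\leqslant0\}
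$$
is a nonempty closed subset of the compact set $\R^N\setminus V\subset\Omega$.

\medskip
\noindent\textbf{Step 2: the first contact.}
Since $K$ is compact and $U$ is open and bounded, there is a least $a_*\geqslant0$ with $\sigma_{a_*}(K)\not\subset U$. By Lemma~\ref{lem:U}\,(i),
\begin{equation}\label{eq:admissible}
u^-\circ\sigma_a\in\Wo\qquad\text{for }0\leqslant a<a_*.
\end{equation}
Choose $(m,y_0)\in K$ whose reflection $z:=(\ell,y_0)$, where $\ell:=2a_*-m$, lies outside $U$.

The section of $\Omega$ by the line $\{y=y_0\}$ is a symmetric open interval, and that of $K$ is compact. So there is $b>|m|$ with $(b,y_0)\in\Omega\setminus K$, that is, $u(b,y_0)>0$. The segment $[-b,b]\times\{y_0\}$ lies in $\Omega$, whereas $z\notin\Omega$ and $\ell\geqslant-m>-b$. Hence $\ell>b$.

If $-b\leqslant r<m$, then $a:=(r+\ell)/2\in(0,a_*)$ and $\sigma_a(r,y_0)=z\notin U$. The minimality of $a_*$ forces $(r,y_0)\notin K$. Consequently,
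\begin{equation}\label{eq:descent}
u(r,y_0)>0\quad\text{for }-b\leqslant r<m,\qquad u(m,y_0)=0.
\end{equation}

\medskip
\noindent\textbf{Step 3: the corner.}
By \eqref{eq:descent} and the mean value theorem, there are points $s\in(-b,m)$ arbitrarily close to $m$ with $\partial_1u(s,y_0)<0$. Fix one so close to $m$ that $u(s,y_0)<u(b,y_0)$, and put $c:=u(s,y_0)/2>0$. The strict inequalities
\begin{equation}\label{eq:open}
\partial_1u(s,y)<0,\qquad c<u(s,y)<u(b,y),\qquad b<\tau<2a_*-s
\end{equation}
hold at $(\tau,y)=z$, and hence for all $(\tau,y)$ in a ball centred at $z$. By Lemma~\ref{lem:U}\,(ii), we can pick $(\tau,y)$ in this ball so that $u(\cdot,y)$ is continuous and $u(\tau,y)<c$.

Thus $u(b,y)>u(s,y)>u(\tau,y)$. Let $t$ be the first point of $(b,\tau)$ at which $u(t,y)=u(s,y)$. This value is positive, so $(t,y)\in\Omega$. It is reached from above, so $\partial_1u(t,y)\leqslant0$. Together with \eqref{eq:open}, this gives
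$$
\partial_1u(s,y)+\partial_1u(t,y)<0
\qquad\text{and}\qquad
0<s+b<s+t<s+\tau<2a_*.
$$
By the second chain of inequalities and \eqref{eq:admissible}, Lemma~\ref{lem:slopes} applies to $s<t$, and it contradicts the first inequality. Theorem~\ref{thm:1} is proved. \qed

\section{Discussion}\label{section:discussion}

The equation entered the proof only through Remark~\ref{rem:reg} and Lemma~\ref{lem:var}, so the argument covers any other nonlinearity for which these two statements hold. If $u$ is known to be continuous on $\R^N$, the set $U$ is unnecessary: one can use $\Omega$ in its place and take $(\tau,y)=z$ in Step~3. The corner is then found on the contact line itself.

\begin{remark}\label{rem:nehari}
The Nehari characterization in the superlinear case, which is also the starting point of \cite{BK19}, is often stated for smooth domains. We recall the usual argument to show that $\partial\Omega$ plays no role in it. Since all nodal solutions lie in $\mathcal M(\Omega)$, it suffices to see that $E$ has a minimizer on $\mathcal M(\Omega)$ and that each minimizer is a solution.

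By $(A_2)$ and $(A_3)$, we have $sf(s)\leqslant\mu|s|^p+C|s|^q$ with $\mu<\lambda_1(\Omega)$. So, by the Sobolev inequality, $\|w^\pm\|_{L^q(\Omega)}$ is bounded away from zero on $\mathcal M(\Omega)$. For $w\not\equiv0$, the function $\alpha^{1-p}\frac{d}{d\alpha}E[\alpha w]$ of $\alpha>0$ is strictly decreasing by $(A_3)$, positive near zero by the same bound on $sf(s)$, and negative near infinity by $(A_4)$. Thus $\alpha\mapsto E[\alpha w]$ has exactly one positive critical point, which is its strict maximum.

A minimizing sequence $v_n\in\mathcal M(\Omega)$ is bounded by $(A_4)$. A subsequence converges weakly in $\Wo$ and strongly in $L^q(\Omega)$ to some $w$ with $w^\pm\not\equiv0$. Choose $\alpha,\beta>0$ with $\alpha w^++\beta w^-\in\mathcal M(\Omega)$. This function is a minimizer, since
$$
E[\alpha w^++\beta w^-]\leqslant\liminf_{n\to\infty}E[\alpha v_n^++\beta v_n^-]\leqslant\lim_{n\to\infty}E[v_n].
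$$

Finally, suppose that a minimizer $v$ satisfies $E'[v]\varphi<0$ for some $\varphi\in\Wo$. On a small square $Q$ centred at $(1,1)$, put $h(\alpha,\beta):=\alpha v^++\beta v^-+\eta(\alpha,\beta)\varphi$, where $\eta$ is continuous, small, positive inside $Q$ and zero on $\partial Q$. Then $h^\pm\not\equiv0$ and $E[h]<E[v]$ on $Q$. The function $E'[h]h^+$ has opposite signs on the two sides $\alpha=\mathrm{const}$ of $Q$, and $E'[h]h^-$ has opposite signs on the other two. The Poincar\'e--Miranda theorem gives a point of $Q$ where $h\in\mathcal M(\Omega)$, contrary to the minimality of $v$.
\end{remark}

\end{document}
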